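\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Positivity of the natural occupation numbers of atomic ground states for generic nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be the one-particle density matrix of the ground state of a two-electron atom with nuclear charge $Z\geq 5/4$. We show that $\gamma$ has trivial kernel, so that no natural occupation number vanishes, unless $Z$ belongs to an at most countable set. Outside the same set, this also holds for the ground states of ions with any number $N\geq2$ of electrons, provided that $Z$ exceeds a constant depending on $N$. The proof uses the expansion of the wave function as one electron goes to infinity, together with the large-order behavior of that expansion. It reduces the injectivity of $\gamma$ to the non-vanishing of countably many analytic functions of $1/Z$.
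\end{abstract}

\begin{description}
\item[Keywords:] natural orbitals, occupation numbers, density matrix, helium-like ions, asymptotic expansions, analytic perturbations.
\item[AMS Subject Classification (2020):] 81V45, 35J10, 35B40, 81Q15.
\end{description}

\section{Introduction}

Let $\psi$ be a ground state of an atom with $N\geq 2$ electrons and nuclear charge $Z$, and let $\gamma$ be its one-particle density matrix. The eigenfunctions of $\gamma$ are called \emph{natural orbitals} and its eigenvalues \emph{natural occupation numbers}~\cite{Lowdin}. An old question of quantum chemistry asks whether an occupation number can vanish. Equivalently, can the exact wave function be built from the orbitals of a proper closed subspace of the one-electron space? The answer matters, for instance, for the extended Koopmans theorem and for density matrix functional theory; see~\cite{GvL1,GvL2}.

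If the electrons do not interact, then $\gamma$ has finite rank. The repulsion creates new positive eigenvalues, but they accumulate at zero, and ordinary perturbation theory does not tell whether a part of the kernel survives. The difficulty is already present for two electrons. In this case the spatial part of the ground state is a positive function $\psi(x,y)$, and we have to decide whether
\begin{equation}\label{eq:kernel}
\int_{\mathbf R^3}\psi(x,y)f(y)\,dy=0,\quad x\in\mathbf R^3,
\end{equation}
has a nonzero solution $f\in L^2(\mathbf R^3)$.

The rigorous literature has concentrated on the \emph{nonzero} eigenvalues. Friesecke~\cite{Friesecke} proved that there are infinitely many of them; see also Lewin~\cite{Lewin}. Their asymptotic behavior was found by Sobolev~\cite{Sobolev} and by Fournais and Sobolev~\cite{FS}. These results leave room for a kernel of any dimension. Giesbertz and van Leeuwen~\cite{GvL1} excluded vanishing occupation numbers for certain explicitly correlated model wave functions. For the hydrogen molecule, unoccupied orbitals at special bond lengths were predicted in~\cite{CP}, while the computations in~\cite{Sheng,GvL2} indicate avoided crossings instead. We know of no published proof that $\gamma$ is injective for an exact atomic ground state.

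Here we treat the exact wave function and let $Z$ vary over real numbers. We prove two results, Theorems~\ref{th:many} and~\ref{th:two}. Theorem~\ref{th:two} says that the exception set
\begin{equation}\label{eq:I}
I=\{Z\geq 5/4:\ \text{equation~\eqref{eq:kernel} has a nonzero solution}\}
\end{equation}
is at most countable. Theorem~\ref{th:many} says that, for every $N\geq2$, the ground states with $N$ electrons have injective density matrices whenever $Z\notin I$ and $Z$ is sufficiently large. Thus the question has a negative answer for generic members of the helium sequence and of the highly charged part of every other isoelectronic sequence. We do not prove that $I$ is empty. In particular, the single value $Z=2$ remains undecided; see Remark~\ref{rem:helium}.

When $x$ goes to infinity, $\psi(x,\cdot)$ has an asymptotic expansion whose coefficients are polynomials times an exponential, and a solution of~\eqref{eq:kernel} annihilates all of them. The leading behavior of $\psi$ was established in~\cite{AHHM,CHH}. Formal expansions of this kind are discussed in~\cite{PatilTang}, and their polynomial form goes back to Dalgarno and Lewis~\cite{DL}. For generic $Z$ the coefficients turn out to be complete in every partial wave of nonzero angular momentum. The same count leaves the radial wave one condition short. To handle it, we show that the \emph{divergence} of the expansion is governed by a second series, attached to the first excited level of the ion, and that this series supplies the missing functions. For ordinary differential equations, such relations between the late terms of one formal solution and the early terms of another are classical~\cite{Dingle,ODO}.

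\section{Occupation numbers of highly charged ions}
\label{sec:many}

We set $\lambda=1/Z$ and rescale lengths by $Z$, which does not change the occupation numbers. Up to the factor $Z^2$, the Hamiltonian becomes
\begin{displaymath}
H_N(\lambda)=\sum_{i=1}^N h_{x_i}+\lambda\sum_{i<j}\frac1{\abs{x_i-x_j}},
\qquad h_x=-\frac12\Delta_x-\frac1{\abs x}.
\end{displaymath}
It acts in $\mathbf F_N=\bigwedge^N L^2(\mathbf R^3;\mathbf C^2)$, and its domain is the Sobolev space of order two. Standard facts on these operators and on analytic perturbations can be found in~\cite{RS}. The letter $C$ denotes constants that may change from line to line.

For $f\in L^2(\mathbf R^3;\mathbf C^2)$ we denote by $a(f)\colon\mathbf F_N\to\mathbf F_{N-1}$ the annihilation operator, that is, $\sqrt N$ times the inner product with $f$ in the last variable. The density matrix of $\psi\in\mathbf F_N$ is defined by $\ip f{\gamma f}=\norm{a(f)\psi}^2$.

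\begin{Definition}
A function $\psi\in\mathbf F_N$ is \emph{fully occupied} if its density matrix is injective, that is, if $a(f)\psi\neq0$ for every $f\neq0$.
\end{Definition}

We begin with the result for an arbitrary number of electrons.

\begin{Theorem}\label{th:many}
There are an at most countable set $I$ and numbers $(Z_N)_{N\geq2}$, with $Z_2=5/4$, such that every ground state of $H_N(1/Z)$ is fully occupied whenever $Z\geq Z_N$ and $Z\notin I$.
\end{Theorem}

We shall deduce it from Theorem~\ref{th:two} by removing electrons one at a time. The tool is a weighted estimate, for which we need some notation.

The bottom $\epsilon_N$ of the spectrum of $H_N(0)$ is an isolated eigenvalue of finite multiplicity. For small $\lambda$ it splits into a finite group of eigenvalues of $H_N(\lambda)$, which we call \emph{low}. They include the ground state energy. The spectral projection $\Pi^N(\lambda)$ of this group is continuous in $\lambda$ as an operator into the Sobolev space.

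Fix $N\geq3$ and let $n$ be the highest hydrogenic shell used by the ground states of $H_N(0)$, so that $\epsilon_{N-1}-\epsilon_N=1/(2n^2)$. Choose $\alpha_0>1/n$ such that $\epsilon_N+\alpha_0^2/2$ lies below the rest of the spectrum of $H_{N-1}(0)$. Then there are $\lambda_0,\delta>0$ with the following property. If $0\leq\lambda\leq\lambda_0$, $E$ is a low eigenvalue of $H_N$, and $(E_j)$ are the distinct low eigenvalues of $H_{N-1}$, then
\begin{equation}\label{eq:gaps}
\begin{gathered}
\tau_j:=\sqrt{2(E_j-E)}\in[\delta,\alpha_0-\delta],\\
H_{N-1}-E\geq \alpha_0^2/2+\delta\quad\text{on the range of }1-\Pi^{N-1}.
\end{gathered}
\end{equation}
We regard an element of $\mathbf F_N$ as a function of $x=x_1$ with values in $\mathbf C^2\otimes\mathbf F_{N-1}$, and we write $\rho=\abs x$.

\begin{Lemma}\label{lem:weight}
Let $0\leq\lambda\leq\lambda_0$ and let $\psi$ be a normalized eigenfunction of $H_N$ with a low eigenvalue $E$. Let $0\leq\alpha_-\leq\alpha_+\leq\alpha_0$, and denote by $\Pi$ the spectral projection of $H_{N-1}$ for those $E_j$ with $\tau_j\in[\alpha_-,\alpha_+]$. Then for every $\varepsilon>0$ there is $C$ such that
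\begin{displaymath}
\norm{g(1-\Pi)\psi}\leq\varepsilon\norm{g\psi}+C
\end{displaymath}
for all locally Lipschitz weights $g=g(\rho)>0$ with $g(0)=1$, $\alpha_-\leq g'/g\leq\alpha_+$, and $\norm{g\psi}<\infty$. If $\alpha_-=\alpha_+=\alpha_0$, then $\Pi=0$ and $C$ can be chosen independently of $\lambda$ and $\psi$.
\end{Lemma}

\begin{proof}
With $W(x)=\sum_{i\geq2}\abs{x-x_i}^{-1}$ the eigenvalue equation reads
\begin{equation}\label{eq:split}
\Bigl(-\frac12\Delta_x+H_{N-1}-E-\frac1\rho+\lambda W(x)\Bigr)\psi=0.
\end{equation}
By Hardy's inequality, the operators $W(x)$ from the Sobolev space to $\mathbf F_{N-1}$ are uniformly bounded. They tend to zero strongly as $\rho\to\infty$, hence uniformly on compact sets. Therefore
\begin{displaymath}
\omega(R):=\sup_{\lambda\leq\lambda_0}\,\sup_{\rho\geq R}\norm{W(x)\Pi^{N-1}(\lambda)}\to0,\quad R\to\infty.
\end{displaymath}
We write $1-\Pi=\Pi_-+\Pi_+$, where $\Pi_-$ corresponds to the $E_j$ with $\tau_j<\alpha_-$.

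For $v=\Pi_+\psi$ we use Agmon's argument~\cite{Agmon}. On the range of $\Pi_+$ we have $H_{N-1}-E\geq\alpha_+^2/2+d$ for some $d>0$. Let $\chi(\rho)$ increase linearly from $0$ to $1$ on $[R,R+1]$, be constant elsewhere, and set $G=\chi\min(g,M)$. We take the inner product of~\eqref{eq:split} with $G^2v$. Since $W\geq0$ and
\begin{displaymath}
\operatorname{Re}\ip{G^2v}{-\Delta_x v}=\norm{\nabla_x(Gv)}^2-\norm{G'v}^2\geq-\alpha_+^2\norm{Gv}^2-C_R,
\end{displaymath}
we obtain
\begin{equation}\label{eq:agmon}
(d-1/R)\norm{Gv}^2\leq\lambda\omega(R)\norm{Gv}\norm{g\psi}+C_R.
\end{equation}
Taking $R$ large and letting $M\to\infty$ gives the required bound for $\Pi_+\psi$.

The ranges of $\Pi^N(\lambda)$ and $\Pi^{N-1}(\lambda)$ are finite-dimensional representations of the group of spatial rotations, whose equivalence classes do not depend on $\lambda$. Hence $\Pi_-\psi$ contains only spherical harmonics of $x$ of bounded degree. We expand $\rho\Pi_-\psi$ in these harmonics and in orthonormal eigenfunctions of $H_{N-1}$. By~\eqref{eq:split}, each of the finitely many coefficients $p=p(\rho)$ satisfies
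\begin{displaymath}
p''-\tau_j^2p=F,\qquad \norm{gF}_{L^2(R,\infty)}\leq C\bigl(1/R+\omega(R)\bigr)\norm{g\psi},
\end{displaymath}
where $\tau_j<\alpha_-$ and $R\geq1$. Since $g(\rho)\leq g(t)e^{-\alpha_-(t-\rho)}$ for $t\geq\rho$, Young's inequality shows that the particular solution
\begin{displaymath}
\widetilde p(\rho)=\int_\rho^\infty\frac{\sinh\tau_j(t-\rho)}{\tau_j}F(t)\,dt
\end{displaymath}
obeys $\norm{g\widetilde p}_{L^2(R,\infty)}\leq C\norm{gF}_{L^2(R,\infty)}$. No nonzero solution of the homogeneous equation is square integrable after multiplication by $g$. Thus $p=\widetilde p$, which gives the bound for $\Pi_-\psi$.

If $\alpha_-=\alpha_+=\alpha_0$, then all constants above are uniform by~\eqref{eq:gaps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:many}]
Let $I$ be given by~\eqref{eq:I}. The ground state of $H_2$ is the product of the function $\psi$ in~\eqref{eq:kernel} and the spin singlet. Its density matrix is the square of the integral operator with kernel $\psi$, times the identity in spin. Hence the case $N=2$ is Theorem~\ref{th:two}.

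We prove by induction on $N$ that, if $\lambda>0$ is small enough and $1/\lambda\notin I$, then \emph{every} eigenfunction with a low eigenvalue is fully occupied. For $N=2$ the only such eigenfunctions are the ground states. Let $N\geq3$, take $\lambda\leq\lambda_0$ for which the assertion holds with $N-1$ electrons, and suppose that $a(f)\psi=0$, where $f\neq0$ and $\psi$ is as in Lemma~\ref{lem:weight}.

Let $[\alpha_-,\alpha_+]\subset[0,\alpha_0]$ contain at most one of the numbers $\tau_j$. By the induction hypothesis, $a(f)$ is injective on the finite-dimensional range of $\Pi$. As $a(f)\psi(x)=0$ for almost every $x$, it follows that
\begin{displaymath}
\norm{\Pi\psi(x)}\leq C\norm{a(f)\Pi\psi(x)}\leq C\norm{(1-\Pi)\psi(x)}.
\end{displaymath}
Lemma~\ref{lem:weight} now bounds $\norm{g\psi}$ uniformly over the admissible weights. Taking $g=\min(e^{\alpha_+\rho},Me^{\alpha_-\rho})$ and letting $M\to\infty$, we see that $\norm{e^{\alpha_-\rho}\psi}<\infty$ implies $\norm{e^{\alpha_+\rho}\psi}<\infty$. Starting from $\alpha_-=0$, we reach $\alpha_0$ in finitely many steps. The last assertion of the lemma then yields
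\begin{displaymath}
\norm{e^{\alpha_0\rho}\psi}\leq C_0,
\end{displaymath}
where $C_0$ does not depend on $\lambda$, $\psi$, or $f$.

Suppose that this happens along a sequence $\lambda\to0$. A subsequence of the functions $\psi$ converges to a normalized ground state $\psi_0$ of $H_N(0)$, and $\norm{e^{\alpha_0\rho}\psi_0}\leq C_0$ by Fatou's lemma. Hence $e^{\alpha_0\rho}\phi\in L^2$ for every $\phi$ in the range of the density matrix of $\psi_0$. This density matrix commutes with $h$ and has positive trace on the $n$th shell, so its range contains a nonzero function from that shell. Such a function is a polynomial in $x$ and $\rho$ times $e^{-\rho/n}$. This contradicts $\alpha_0>1/n$.
\end{proof}

\section{Occupation numbers of two-electron atoms}
\label{sec:two}

From now on $0\leq\lambda\leq4/5$, and $E=E(\lambda)$ is the bottom of the spectrum of $h_x+h_y+\lambda\abs{x-y}^{-1}$ in $L^2(\mathbf R^6)$. The trial function $e^{-(1-5\lambda/16)(\abs x+\abs y)}$ gives
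\begin{equation}\label{eq:energy}
-1\leq E\leq-(1-5\lambda/16)^2\leq-9/16.
\end{equation}
The essential spectrum begins at $-1/2$. Hence $E$ is a simple isolated eigenvalue with a positive, rotation invariant eigenfunction $\psi$, and $E(\lambda)$ is analytic in a complex neighborhood of $[0,4/5]$.

The central result of the paper is the following.

\begin{Theorem}\label{th:two}
The set of $\lambda\in(0,4/5]$ for which equation~\eqref{eq:kernel} has a nonzero solution $f\in L^2(\mathbf R^3)$ is at most countable.
\end{Theorem}

The proof occupies the remainder of this section. Its algebraic part is contained in the three lemmas below, and its analytic part in Theorems~\ref{th:expansion} and~\ref{th:late} of the appendices.

We write $\rho=\abs x$, $r=\abs y$, and $s=x\cdot y/(\rho r)$. Let $\mathbf H$ be the space of functions of $(r,s)$ that are square integrable with respect to $r^2dr\,ds$. We identify them with axially symmetric functions of $y$, so that $h$ acts in $\mathbf H$. Let $P_l=P_l(s)$ be the Legendre polynomials, $J$ the self-adjoint operator with $JP_l=l(l+1)P_l$, and $V_j=r^jP_j(s)$. For $u=u(r,s)$ we denote by $u^{(l)}(r)$ the coefficient of $P_l$. The $\mathbf H$-valued function $\Psi(\rho)=\rho\psi$ solves
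\begin{equation}\label{eq:radial}
\mathcal L\Psi:=-\frac12\Psi''+\Bigl(h-E+\frac J{2\rho^2}-\frac1\rho+\lambda W(\rho)\Bigr)\Psi=0,
\end{equation}
where $W(\rho)=\abs{x-y}^{-1}$. For $r<\rho$ we have $W(\rho)=\sum_{j\geq0}V_j\rho^{-j-1}$.

For $n=1,2$ we set
\begin{displaymath}
A_n=h+\frac1{2n^2},\qquad\kappa_n=\sqrt{-2E-1/n^2},\qquad\nu_n=\frac{1-\lambda}{\kappa_n}.
\end{displaymath}
The kernel of $A_1$ is spanned by $e^{-r}$, and that of $A_2$ by $(1-r/2)e^{-r/2}$ and $rse^{-r/2}$. A series $e^{-\kappa_n\rho}\rho^{\nu_n}\sum_{k\geq0}w_k\rho^{-k}$ solves~\eqref{eq:radial} formally if and only if $A_nw_0=0$ and, for $k\geq1$,
\begin{equation}\label{eq:rec}
\begin{split}
A_nw_k={}&\kappa_n(k-1)w_{k-1}+\frac12\bigl((k-1-\nu_n)(k-2-\nu_n)-J\bigr)w_{k-2}\\
&-\lambda\sum_{j=1}^{k-1}V_jw_{k-1-j},
\end{split}
\end{equation}
where $w_{-1}=0$.

Let $\mathcal P$ be the linear span of the functions $r^mP_l$ with $m\geq l\geq0$. Degrees always refer to the variable $r$. We recall that $P_jP_l$ is a convex combination of Legendre polynomials of order at most $j+l$, so $\mathcal P$ is invariant under $J$ and $V_j$. The functions in $\mathcal Pe^{-r/n}$ belong to the domain of $h$, and $L_n=e^{r/n}A_ne^{-r/n}$ acts by
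\begin{equation}\label{eq:L}
L_n(r^mP_l)=\frac{m+1-n}{n}\,r^{m-1}P_l-\frac{(m-l)(m+l+1)}2\,r^{m-2}P_l.
\end{equation}

\begin{Lemma}\label{lem:formal}
Let $n\in\{1,2\}$. For every $w_0\in\ker A_n$ there is a unique solution of~\eqref{eq:rec} of the form $w_k=u_ke^{-r/n}$ with $u_k\in\mathcal P$. It is linear in $w_0$ and analytic in $\lambda$. The degree of $u_k$ is at most $k+n-1$, and the coefficient $T_k(s)$ of $r^{k+n-1}$ equals $T_0G_{n,k}$. Here $G_{n,k}$ is a polynomial in $s$ that does not depend on $w_0$, is analytic in $\lambda$, and satisfies
\begin{equation}\label{eq:first}
G_{n,k}=-\frac{n\lambda}k\sum_{j=1}^{k-1}\bigl(n\kappa_n(0)\bigr)^{k-1-j}P_j+O(\lambda^2),\quad\lambda\to0,\quad k\geq1.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $l$ and $D\geq\max(l,n-1)$. By~\eqref{eq:L}, $A_n$ maps the span of $r^mP_le^{-r/n}$ with $l\leq m\leq D$ into the span with $l-1\leq m\leq D-1$. These spaces have the same dimension. If $l\geq n$, the map is injective and hence bijective. If $l<n$, its kernel is spanned by a hydrogenic eigenfunction $\phi$. Its range then has codimension one and is orthogonal to $\phi$. The target space contains $\phi/r$, which is not orthogonal to $\phi$. So the range consists of all elements of the target space that are orthogonal to $\phi$.

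Thus the $k$th equation in~\eqref{eq:rec} is solvable exactly when its right-hand side is orthogonal to $\ker A_n$. It then determines $w_k$ up to an element of $\ker A_n$, and the bound on the degree follows by induction. For $k=1$ the right-hand side is zero. In the $(k+1)$st equation, $w_k$ appears on the right only through $\kappa_nkw_k$. Hence exactly one choice of the free element makes that equation solvable. This proves existence, uniqueness, and analyticity.

Comparing the coefficients of $r^{k+n-2}$ in~\eqref{eq:rec}, we find that $T_k=T_0G_{n,k}$, where $G_{n,0}=1$ and
\begin{equation}\label{eq:top}
kG_{n,k}=n\kappa_n(k-1)G_{n,k-1}-n\lambda\sum_{j=1}^{k-1}P_jG_{n,k-1-j}.
\end{equation}
Formula~\eqref{eq:first} follows by induction.
\end{proof}

We call $(w_k)$ a \emph{formal solution of level $n$}. The next example explains why one level will not be enough.

\begin{Example}
For $n=1$ and $u_0=1$ we obtain
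\begin{displaymath}
u_1=\text{const},\qquad u_2=-\lambda\Bigl(r+\frac{r^2}2\Bigr)s+\text{const},
\end{displaymath}
and $u_3^{(0)}$ is constant as well. So the first four coefficients provide no radial polynomial of degree $1$, $2$, or $3$. Only two of these gaps are explained by conditions at $r=0$ of the type~\eqref{eq:cusp} below. On level $2$ there are just two gaps.
\end{Example}

\begin{Lemma}\label{lem:span}
Let $(u_ke^{-r/n})$ be a formal solution of level $n$.
\begin{enumerate}
\item[(a)] Let $n=1$ and $l\geq1$. If $u_k^{(l)}$ has degree exactly $k$ for every $k\geq l+1$, then the span of $(u_k^{(l)})$ contains $r^m$ for all $m\geq l+2$.
\item[(b)] Let $n=2$ and $u_0=\xi(1-r/2)+\eta rs$, where $\lambda\eta\neq0$. If $u_k^{(0)}$ has degree exactly $k+1$ for every $k\geq2$, then the span of $(u_k^{(0)})$ contains $r^m$ for all $m\geq4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We write $p_m$ for the coefficient of $r^m$ in a polynomial $p$.

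(a) By~\eqref{eq:rec}, $L_1u_k\in\mathcal P$, so it has no term $r^{l-1}P_l$. By~\eqref{eq:L}, the polynomial $p=u_k^{(l)}$ therefore satisfies $lp_l=(l+1)p_{l+1}$. The combinations of $r^l,\dots,r^D$ with this property form a space of dimension $D-l$. The polynomials $u_k^{(l)}$ with $l+1\leq k\leq D$ have distinct degrees and hence form a basis of this space. It contains $r^m$ for $l+2\leq m\leq D$.

(b) The same reasoning shows that every $p=u_k^{(0)}$ satisfies $p_0+2p_1=0$. For $j\geq1$ and $u\in\mathcal P$, the polynomial $(V_ju)^{(0)}=r^ju^{(j)}/(2j+1)$ is divisible by $r^2$. Hence, by~\eqref{eq:rec}, $q=L_2p$ also satisfies $q_0+2q_1=0$. As $q_0=-3p_2$ and $q_1=p_2/2-6p_3$, we obtain
\begin{equation}\label{eq:cusp}
p_0+2p_1=0,\qquad p_2+6p_3=0.
\end{equation}
For $D\geq3$ these conditions define a space of dimension $D-1$ among the polynomials of degree at most $D$. It contains $r^m$ for $4\leq m\leq D$. By assumption, our family has members of degrees $3,\dots,D$. It remains to find one of degree $1$.

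Since $w_0,w_1\in\ker A_2$, both $u_0^{(0)}$ and $u_1^{(0)}$ are multiples of $1-r/2$. If both vanish, then the radial part of the right-hand side of~\eqref{eq:rec} for $k=2$ equals $-\lambda\eta r^2e^{-r/2}/3$. It must be orthogonal to $(1-r/2)e^{-r/2}$. This is impossible, because $\int_0^\infty r^4(1-r/2)e^{-r}dr=-36$.
\end{proof}

\begin{Lemma}\label{lem:moments}
Let $F\in L^2(r^2dr)$, $c>0$, and $m_0\geq0$. If $\int_0^\infty F(r)r^{m+2}e^{-cr}dr=0$ for all integers $m\geq m_0$, then $F=0$.
\end{Lemma}

\begin{proof}
We can assume that $m_0$ is an integer. The Laplace transform of $r^{m_0+2}F$ is analytic in the right half-plane and vanishes at $c$ together with all its derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $(w_k)$ be the formal solution of level $1$ with $w_0=e^{-r}$. Let $(v_k)$ be the formal solution of level $2$ given by Theorem~\ref{th:late}. It starts from
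\begin{displaymath}
v_0=\bigl(\xi(\lambda)(1-r/2)+\eta(\lambda)rs\bigr)e^{-r/2},
\end{displaymath}
where $\xi$ and $\eta$ are analytic, $\xi(0)=\eta(0)=0$, and $\eta'(0)\neq0$.

By Lemma~\ref{lem:formal}, the leading coefficients that enter Lemma~\ref{lem:span} are
\begin{align*}
c_{k,l}(\lambda)&=G_{1,k}^{(l)},&& l\geq1,\ k\geq l+1,\\
d_k(\lambda)&=\frac12\int_{-1}^1\Bigl(-\frac\xi2+\eta s\Bigr)G_{2,k}(s)\,ds,&& k\geq2.
\end{align*}
They are analytic in a connected neighborhood of $[0,4/5]$. Since $\kappa_1(0)=1$ and $2\kappa_2(0)=\sqrt7$, formula~\eqref{eq:first} gives
\begin{displaymath}
c_{k,l}(\lambda)=-\frac\lambda k+O(\lambda^2),\qquad
d_k(\lambda)=-\frac{2\cdot 7^{(k-2)/2}}{3k}\,\eta'(0)\lambda^2+O(\lambda^3).
\end{displaymath}
Hence each of the functions $\eta$, $c_{k,l}$, $d_k$ has finitely many zeros in $[0,4/5]$. We fix $\lambda>0$ outside the countable union of these zero sets and show that every solution $f$ of~\eqref{eq:kernel} vanishes.

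Let $F(r)$ be the coefficient of a spherical harmonic of degree $l$ in the expansion of $f$. By rotation invariance (the Funk--Hecke formula), the bounded linear functional
\begin{displaymath}
\Lambda(w)=\int_0^\infty w^{(l)}(r)F(r)r^2dr,\quad w\in\mathbf H,
\end{displaymath}
vanishes on $\Psi(\rho)$ for almost every $\rho$. We claim that $\Lambda(w_k)=0$ for all $k$. Indeed, if this holds for $k<K$, then Theorem~\ref{th:expansion} shows that the constant $\Lambda(w_K)$ belongs to $L^2(1,\infty)$.

Next, $\Lambda(v_i)=0$ for all $i$. If this holds for $i<K$, then Theorem~\ref{th:late} gives
\begin{displaymath}
0=\Lambda(w_k)=\mu_{k-K}\bigl(\Lambda(v_K)+O(1/k)\bigr),\quad k\to\infty,
\end{displaymath}
and thus $\Lambda(v_K)=0$.

If $l\geq1$, we apply Lemma~\ref{lem:span}(a) to $(w_k)$. If $l=0$, we apply Lemma~\ref{lem:span}(b) to $(v_k)$. In both cases Lemma~\ref{lem:moments} yields $F=0$. Hence $f=0$.
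\end{proof}

\begin{Remark}\label{rem:helium}
The proof gives a sufficient condition for each individual charge. By~\eqref{eq:top}, $G_{1,k}$ is a rational combination of the terms $\lambda^m\kappa_1^dP_{j_1}\cdots P_{j_m}$ with $d+\sum_i(j_i+1)=k$. It follows that $c_{k,l}$ is a polynomial in $\lambda$ and $\kappa_1$ with rational coefficients, whose leading term in $\kappa_1$ is $-\lambda\kappa_1^{k-l-1}/k$. Consequently, if helium has an unoccupied natural orbital that is not radial, then its ground state energy is an algebraic number.
\end{Remark}

\appendix

\section{The ground state when one electron is far away}

In both appendices $(w_k)$ is the formal solution of level $1$ with $w_0=e^{-r}$. We abbreviate $A=A_1$, $\kappa=\kappa_1$, and $\nu=\nu_1$.

\begin{Theorem}\label{th:expansion}
Let $0<\lambda\leq4/5$. There is $c\neq0$ such that, for every $K\geq0$,
\begin{displaymath}
\rho^K\Bigl(e^{\kappa\rho}\rho^{-\nu}\Psi(\rho)-c\sum_{k=0}^Kw_k\rho^{-k}\Bigr)\in L^2((1,\infty);\mathbf H).
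\end{displaymath}
\end{Theorem}

We first separate the component along the normalized ground state $\phi$ of $h$. For $w\in\mathcal Pe^{-r}$ and $K\geq0$ we have
\begin{equation}\label{eq:multipole}
\Bigl\lVert\Bigl(W(\rho)-\sum_{j=0}^KV_j\rho^{-j-1}\Bigr)w\Bigr\rVert=O(\rho^{-K-2}).
\end{equation}
Indeed, for $r<\rho/2$ the difference is at most $2r^{K+1}\rho^{-K-2}$. The remaining region gives an exponentially small contribution, because $\abs{x-y}^{-1}$ is locally square integrable. Moreover, $\ip\phi{W\phi}=1/\rho+O(e^{-\rho})$. By the Liouville--Green theorem~\cite[Chapter~6]{Olver}, the equation
\begin{displaymath}
\ell p:=-\frac12p''+\Bigl(\frac{\kappa^2}2-\frac1\rho+\lambda\ip\phi{W\phi}\Bigr)p=0
\end{displaymath}
has solutions $p_\pm\sim e^{\pm\kappa\rho}\rho^{\mp\nu}$ with $p_\pm'/p_\pm\to\pm\kappa$. We work on $[R,\infty)$ with $R$ so large that $p_\pm$ are positive and monotone there.

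Consider a function $\Phi$ such that $\Phi/\rho$ is rotation invariant and belongs to the Sobolev space of order two on $\{\abs x>1\}$. Write
\begin{displaymath}
\Phi=p\phi+q,\quad q(\rho)\perp\phi,\qquad S=\mathcal L\Phi.
\end{displaymath}
By~\eqref{eq:multipole}, the component of $W\phi$ orthogonal to $\phi$ is $O(\rho^{-2})$. Hence
\begin{equation}\label{eq:p}
\ell p=F,\qquad\abs F\leq\norm S+C\rho^{-2}\norm q.
\end{equation}
Fix $\alpha\in(\kappa,\kappa_2)$. On the orthogonal complement of $\phi$ we have $h-E\geq\kappa_2^2/2$. The computation that gave~\eqref{eq:agmon}, now with the source $S$, shows that for large $R$ and every weight $g>0$ with $\abs{g'}\leq\alpha g$,
\begin{equation}\label{eq:q}
\norm{gq}_R\leq C\norm{g\rho^{-2}p}_R+C\norm{gS}_R+C_{R,\Phi}\,g(R).
\end{equation}
Here $\norm\cdot_R$ is the $L^2$-norm on $(R,\infty)$, and $C$ does not depend on $R$ or $g$.

If $F/p_-$ is integrable, then variation of constants from infinity gives a number $c$ such that
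\begin{equation}\label{eq:volterra}
\Bigl\lvert\frac{p(\rho)}{p_-(\rho)}-c\Bigr\rvert\leq C\int_\rho^\infty\frac{\abs F}{p_-}\,dt.
\end{equation}
Indeed, $\abs{p_+(\rho)p_-(t)-p_-(\rho)p_+(t)}\leq Cp_-(\rho)/p_-(t)$ for $t\geq\rho$, and no multiple of $p_+$ can occur because $p\in L^2$.

\begin{Lemma}\label{lem:leading}
For $\Phi=\Psi$, the function $q/p_-$ is square integrable at infinity and $p/p_-$ has a finite limit.
\end{Lemma}

\begin{proof}
Since $p\in L^2$ and $F\in L^1$, there are constants $c_0=c_0(R)$ and $c_1$ such that
\begin{displaymath}
p(\rho)=c_0p_-(\rho)+c_1\Bigl(p_-(\rho)\int_R^\rho p_+F\,dt+p_+(\rho)\int_\rho^\infty p_-F\,dt\Bigr).
\end{displaymath}
Take $g=\min(1/p_-,M)$. Then $g$ is nondecreasing, $gp_-$ is nonincreasing and at most $1$, and $p_+p_-$ is bounded. By~\eqref{eq:p} and~\eqref{eq:q}, the finite number $m=\sup_{\rho\geq R}g\abs p$ therefore satisfies
\begin{displaymath}
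m\leq\abs{c_0}+C\int_R^\infty g\abs F\,dt\leq\abs{c_0}+CR^{-3/2}\norm{gq}_R\leq C_R+CR^{-3}m.
\end{displaymath}
For large $R$ this bounds $m$, and then $\norm{gq}_R$, independently of $M$. Hence $q/p_-\in L^2$ and $F/p_-\in L^1$, and~\eqref{eq:volterra} applies.
\end{proof}

\begin{Lemma}\label{lem:decay}
Suppose that $q/p_-\in L^2$ at infinity and $p/p_-\to0$. Let $\theta\geq1$ satisfy $0\leq\theta'/\theta\leq(\alpha-\kappa)/2$ for large $\rho$, and let $\rho\theta S/p_-\in L^2$ at infinity. Then $\rho^{-1}\theta\Phi/p_-\in L^2$ at infinity.
\end{Lemma}

\begin{proof}
Take $g=\min(\theta,M)/p_-$ and $m=\sup_{\rho\geq R}g\abs p<\infty$. Inequality~\eqref{eq:volterra} holds with $c=0$. Together with~\eqref{eq:p} and~\eqref{eq:q}, it gives
\begin{displaymath}
m\leq C\int_R^\infty g\abs F\,dt\leq C_R+CR^{-3/2}\norm{gq}_R\leq C_R+CR^{-3}m.
\end{displaymath}
We take $R$ large and let $M\to\infty$. It follows that $\theta p/p_-$ is bounded and $\theta q/p_-\in L^2$.
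\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
Let $c$ be the limit in Lemma~\ref{lem:leading}, and set
\begin{displaymath}
\Phi=\Psi-ce^{-\kappa\rho}\rho^\nu\sum_{k=0}^{K+2}w_k\rho^{-k}.
\end{displaymath}
After multiplying $c$ by $\norm{w_0}^{-1}$, we have $p/p_-\to0$ and $q/p_-\in L^2$ for this $\Phi$. By~\eqref{eq:rec} and~\eqref{eq:multipole}, $\norm S=O(p_-\rho^{-K-3})$. Lemma~\ref{lem:decay} with $\theta=\rho^{K+1}$ yields $\rho^K\Phi/p_-\in L^2$. The terms with $k=K+1$ and $k=K+2$ have the same property and can be dropped.

It remains to show that $c\neq0$. Otherwise Lemma~\ref{lem:decay} applies to $\Phi=\Psi$ with an exponential weight $\theta$, so that $e^{\beta\rho}\Psi\in L^2$ for some $\beta>\kappa$. Let $\phi_D\geq0$ be the Dirichlet ground state of $h$ in the ball $\{r<D\}$, extended by zero. Its energy $E_D$ tends to $-1/2$ as $D\to\infty$, and we fix $D$ such that $2(E_D-E)<\beta^2$. Set $m(\rho)=\ip{\phi_D}{\Psi(\rho)}>0$. As $\Psi>0$ and the outer normal derivative of $\phi_D$ is nonpositive, Green's formula gives $\ip{\phi_D}{h\Psi}\leq E_Dm$. Hence, by~\eqref{eq:radial}, $m''\leq\beta^2m$ for large $\rho$.

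This means that $e^{-\beta\rho}(m'+\beta m)$ is nonincreasing. If it were negative at some point, then $e^{\beta\rho}m$ would tend to $-\infty$. So it is nonnegative, and the positive function $e^{\beta\rho}m$ is nondecreasing. This contradicts $e^{\beta\rho}\Psi\in L^2$.
\end{proof}

\section{Late terms of the formal solution}

We set
\begin{displaymath}
\zeta=\kappa_2-\kappa,\qquad\sigma=\nu_2-\nu.
\end{displaymath}
Since $\kappa_2^2-\kappa^2=3/4$ and $\kappa_2\nu_2=\kappa\nu$, we have
\begin{equation}\label{eq:identities}
\kappa\zeta+\zeta^2/2=3/8,\qquad\kappa\sigma+\zeta(\nu+\sigma)=0.
\end{equation}
For $0\leq\lambda\leq4/5$, inequality~\eqref{eq:energy} gives $\kappa\geq\sqrt{1/8}$ and thus $0<\zeta\leq\sqrt{7/8}-\sqrt{1/8}<0.59$. We fix a bounded connected complex neighborhood $U$ of $[0,4/5]$ such that these parameters are analytic near its closure and
\begin{equation}\label{eq:U}
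\operatorname{Re}\zeta>0,\quad\abs\zeta\leq\frac35,\quad\abs{\zeta/(2\kappa)}\leq0.9,\quad\abs{\kappa\zeta}+\abs\zeta^2/2\leq0.39
\end{equation}
there. We choose $k_0>1+\sup_U\abs\sigma$ and define
\begin{displaymath}
\mu_k=\Gamma(k+\sigma)\zeta^{-k-\sigma}\quad\text{for }k\geq k_0,\qquad\mu_k=1\quad\text{for }0\leq k<k_0.
\end{displaymath}

\begin{Theorem}\label{th:late}
There are analytic functions $\xi$ and $\eta$ on $U$ such that the formal solution $(v_i)$ of level $2$ with $v_0=(\xi(1-r/2)+\eta rs)e^{-r/2}$ satisfies
\begin{displaymath}
\Bigl\lVert w_k-\sum_{i=0}^{K-1}\mu_{k-i}v_i\Bigr\rVert=O(\abs{\mu_{k-K}}),\quad k\to\infty,
\end{displaymath}
for all $\lambda\in U$ and $K\geq1$. Moreover, $\xi(0)=\eta(0)=0$ and $\eta'(0)\neq0$.
\end{Theorem}

The operators $J$ and $V_j$ in~\eqref{eq:rec} are unbounded, so the proof needs a second norm. Let $\mathbf X$ be the space of functions
\begin{displaymath}
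w=e^{-r}\sum_{m\geq l\geq0}u_{m,l}r^mP_l\quad\text{with}\quad
\norm w_*:=\sum_{m,l}\abs{u_{m,l}}\,m!\,(4/3)^m<\infty.
\end{displaymath}
It contains $\mathcal Pe^{-r}$ and $\mathcal Pe^{-r/2}$. As $\abs{P_l}\leq1$, we have $\abs w\leq\norm w_*e^{-r/4}$, and therefore
\begin{equation}\label{eq:Vweak}
\norm{V_jw}\leq C8^jj!\norm w_*,\quad j\geq0.
\end{equation}
Since $l\leq m$, we similarly have $\abs{J^pw}\leq C_p\norm w_*e^{-r/8}$. Thus all powers of $J$ and of $V_j$ are bounded from $\mathbf X$ to $\mathbf H$. If $B$ is one of these self-adjoint operators, then the spectral theorem and H\"older's inequality give, for every integer $p\geq1$,
\begin{equation}\label{eq:interp}
\norm{Bw}\leq\norm w^{1-1/p}\norm{B^pw}^{1/p}\leq C_{B,p}\norm w^{1-1/p}\norm w_*^{1/p}.
\end{equation}
Finally, if $e^rw\in\mathcal P$ has degree at most $d$, then
\begin{equation}\label{eq:Vstrong}
\norm{V_jw}_*\leq(4/3)^j\frac{(d+j)!}{d!}\norm w_*,
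\end{equation}
because $P_jP_l$ is a convex combination of Legendre polynomials.

\begin{Lemma}\label{lem:twonorms}
If $w$ and $Aw$ belong to $\mathcal Pe^{-r}$, then $\norm w_*\leq\frac52\norm{Aw}_*+C\norm w$.
\end{Lemma}

\begin{proof}
Let $X_m$ and $Y_m$ be the contributions of the terms of degree $m$ to $\norm w_*$ and $\norm{Aw}_*$. From~\eqref{eq:L} and $(m+1-l)(m+l+2)\leq(m+1)(m+2)$ we obtain
\begin{displaymath}
X_m\leq\frac43Y_{m-1}+\frac38\Bigl(1+\frac2m\Bigr)X_{m+1},\quad m\geq1.
\end{displaymath}
Summation over $m\geq24$ gives $\norm w_*\leq\frac94\norm{Aw}_*+\sum_{m<24}X_m$. It is thus enough to show that
\begin{displaymath}
\sum_{m<24}X_m\leq\frac1{10}\norm w_*+C\norm w.
\end{displaymath}
If no such $C$ exists, there is a sequence with $\norm w_*=1$, $\norm w\to0$, and $\sum_{m<24}X_m\geq1/10$. Along a subsequence all the coefficients converge. The functions then converge pointwise to a nonzero element of $\mathbf X$, which contradicts Fatou's lemma.
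\end{proof}

We now normalize $x_k=w_k/\mu_k$. For $k\geq k_0+2$, equation~\eqref{eq:rec} becomes
\begin{equation}\label{eq:normal}
Ax_k=\alpha_kx_{k-1}+\beta_kx_{k-2}+e_k,
\end{equation}
where
\begin{gather}
\alpha_k=\frac{\kappa\zeta(k-1)}{k+\sigma-1},\qquad
\beta_k=\frac{\zeta^2(k-1-\nu)(k-2-\nu)}{2(k+\sigma-1)(k+\sigma-2)},\notag\\
e_k=-\frac{\mu_{k-2}}{2\mu_k}Jx_{k-2}-\lambda\sum_{j=1}^{k-1}\frac{\mu_{k-1-j}}{\mu_k}V_jx_{k-1-j}.\label{eq:error}
\end{gather}
By~\eqref{eq:identities}, the terms of order $1/k$ cancel in the sum:
\begin{equation}\label{eq:sum}
\alpha_k+\beta_k=3/8+O(k^{-2}).
\end{equation}
All estimates below are uniform on $U$.

\begin{Lemma}\label{lem:errors}
Let $S_k=\max_{i\leq k}\norm{x_i}_*$ and $N_k=1+\max_{i\leq k}\norm{x_i}$. Then $S_k\leq CN_k$. For every $K\geq0$, the sum of the terms with $j>K$ in~\eqref{eq:error} has norm at most $C_Kk^{-K-2}S_{k-2}$. In particular, $\norm{e_k}\leq Ck^{-2}N_{k-2}$.
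\end{Lemma}

\begin{proof}
By Stirling's formula, $\abs{\mu_k}$ is comparable to $k!\,(k+1)^{\operatorname{Re}\sigma-1}\abs\zeta^{-k}$. Since $(k+1)/(k-j)\leq j+2$, it follows that
\begin{equation}\label{eq:ratio}
\abs{\mu_{k-1-j}/\mu_k}\leq C(j+2)^C\abs\zeta^j\frac{(k-1-j)!}{k!}.
\end{equation}
The degree of $e^rx_i$ is at most $i$. By~\eqref{eq:Vstrong} and~\eqref{eq:U}, the $j$th term of the sum in~\eqref{eq:error} therefore has $\norm\cdot_*$-norm at most
\begin{equation}\label{eq:term}
\frac Ck(j+2)^C(4/5)^jS_{k-2}.
\end{equation}
The operator $\beta_k-\mu_{k-2}J/(2\mu_k)$ multiplies the component of order $l$ by
\begin{displaymath}
\frac{\zeta^2}2\cdot\frac{(k-1-\nu)(k-2-\nu)-l(l+1)}{(k+\sigma-1)(k+\sigma-2)}.
\end{displaymath}
For $l\leq k-2$ the modulus of this number is at most $\abs\zeta^2/2+C/k$. Hence $\norm{Ax_k}_*\leq(0.39+C/k)S_{k-1}$. Lemma~\ref{lem:twonorms} gives $\norm{x_k}_*\leq0.99S_{k-1}+C\norm{x_k}$ for large $k$, and so $S_k\leq CN_k$.

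By~\eqref{eq:term}, the terms with $j>\log^2k$ contribute $S_{k-2}$ times a quantity that decays faster than any power of $k$. For $j\leq\log^2k$, inequalities~\eqref{eq:Vweak} and~\eqref{eq:ratio} bound the norm of the $j$th term by $C^jj!\,k^{-j-1}S_{k-2}$. For large $k$ each of these bounds is at most half of the preceding one. This proves the second assertion. The third follows by taking $K=0$, as $\mu_{k-2}/\mu_k=O(k^{-2})$.
\end{proof}

Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $\ker A_1$ and $\ker A_2$, and let $Q=1-\Pi_1-\Pi_2$. On their ranges we have $A=0$, $A=3/8$, and $A\geq4/9$, respectively.

\begin{Lemma}\label{lem:contraction}
Let $(y_k)$ satisfy $Ay_k=\alpha_ky_{k-1}+\beta_ky_{k-2}+f_k$ for large $k$, and set
\begin{displaymath}
D_k=\max\bigl(\norm{Qy_k},\norm{\Pi_1y_k},\norm{\Pi_2(y_k-y_{k-1})}\bigr).
\end{displaymath}
Then, for large $k$,
\begin{displaymath}
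D_k\leq0.95\max(D_{k-1},D_{k-2})+C\bigl(\norm{f_k}+\norm{f_{k+1}}+k^{-2}\norm{y_{k-1}}\bigr).
\end{displaymath}
\end{Lemma}

\begin{proof}
The three projections of the equation give
\begin{align*}
\norm{Qy_k}&\leq\frac94\bigl(\abs{\alpha_k}\norm{Qy_{k-1}}+\abs{\beta_k}\norm{Qy_{k-2}}+\norm{f_k}\bigr),\\
\alpha_{k+1}\Pi_1y_k&=-\beta_{k+1}\Pi_1y_{k-1}-\Pi_1f_{k+1},\\
\frac38\Pi_2(y_k-y_{k-1})&=-\beta_k\Pi_2(y_{k-1}-y_{k-2})+\Bigl(\alpha_k+\beta_k-\frac38\Bigr)\Pi_2y_{k-1}+\Pi_2f_k.
\end{align*}
Since $\alpha_k\to\kappa\zeta$ and $\beta_k\to\zeta^2/2$, the result follows from~\eqref{eq:U} and~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:late}]
We first apply Lemma~\ref{lem:contraction} to $y_k=x_k$. By Lemma~\ref{lem:errors}, the last term in its estimate is at most $Ck^{-2}N_{k-1}$. As $(N_k)$ is nondecreasing, induction gives $D_k\leq Ck^{-2}N_{k-1}$ and then
\begin{displaymath}
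\norm{x_k-x_{k-1}}\leq Ck^{-2}N_{k-1}.
\end{displaymath}
Hence $N_k\leq(1+Ck^{-2})N_{k-1}$, so $(N_k)$ and $(S_k)$ are bounded. Consequently, $(x_k)$ converges in $\mathbf H$, uniformly on $U$. As $D_k\to0$, its limit $v_0$ belongs to $\ker A_2$. This defines the analytic functions $\xi$ and $\eta$ and the formal solution $(v_i)$.

Fix $K\geq1$ and set $z_k=\mu_k^{-1}\sum_{i=0}^K\mu_{k-i}v_i$. We claim that $(z_k)$ satisfies~\eqref{eq:normal} and~\eqref{eq:error}, with the sum restricted to $j\leq K$, up to an error $O(k^{-K-1})$. To see this, consider the linear map that sends the function $e^{-\zeta\rho}\rho^{\sigma-i}v$ to the sequence $(\mu_{k-i}v)_k$, defined for large $k$. Since $\zeta\mu_k=(k+\sigma-1)\mu_{k-1}$, it turns multiplication by $1/\rho$ and differentiation into the operations
\begin{displaymath}
(b_k)\mapsto(b_{k-1})\quad\text{and}\quad(b_k)\mapsto(-(k-1)b_{k-1}).
\end{displaymath}
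These are also the rules for the coefficients of a series $\sum b_k\rho^{-k}$. Let $\mathcal L_K$ be obtained from $\mathcal L$ by replacing $W$ with $\sum_{j\leq K}V_j\rho^{-j-1}$. Our map then turns $e^{\kappa\rho}\rho^{-\nu}\mathcal L_Ke^{-\kappa\rho}\rho^\nu$ into the restricted recurrence~\eqref{eq:rec} of level $1$. We apply this operator to $e^{-\zeta\rho}\rho^\sigma\sum_{i\leq K}v_i\rho^{-i}$. Because $(v_i)$ is a formal solution of level $2$, the result is a finite sum of terms $e^{-\zeta\rho}\rho^{\sigma-i}v$ with $i>K$. This proves the claim.

The differences $y_k=x_k-z_k$ are bounded in $\mathbf X$ and tend to zero in $\mathbf H$. By the claim and Lemma~\ref{lem:errors}, they satisfy the equation of Lemma~\ref{lem:contraction} with
\begin{displaymath}
\norm{f_k}\leq Ck^{-2}\Bigl(\norm{Jy_{k-2}}+\sum_{j=1}^K\norm{V_jy_{k-1-j}}\Bigr)+Ck^{-K-1}.
\end{displaymath}
Suppose that $\norm{y_k}=O(k^{-t})$ for some $t\geq0$. Inequality~\eqref{eq:interp} with $p\geq2t$ shows that $\norm{f_k}=O(k^{-t-3/2}+k^{-K-1})$. By Lemma~\ref{lem:contraction}, $D_k$ obeys the same bound. Summing the increments of $\Pi_2y_k$ from infinity, we obtain
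\begin{displaymath}
\norm{y_k}=O(k^{-t-1/2}+k^{-K}).
\end{displaymath}
Starting from $t=0$, we reach $\norm{y_k}=O(k^{-K})$ in finitely many steps. As $\abs{\mu_{k-K}}$ is comparable to $k^{-K}\abs{\mu_k}$, this is the required expansion.

It remains to study $\lambda=0$. There $\kappa=\nu=1$, and $w_k=0$ for $k\geq1$ by the uniqueness in Lemma~\ref{lem:formal}. Hence $\xi(0)=\eta(0)=0$. Set
\begin{displaymath}
t_k=-\ip{rse^{-r/2}}{\partial_\lambda w_k}\big|_{\lambda=0}.
\end{displaymath}
Differentiating~\eqref{eq:rec}, we find that $t_0=t_1=0$, that $\frac38t_2=\ip{rse^{-r/2}}{rse^{-r}}>0$, and that
\begin{displaymath}
\frac38t_k=(k-1)t_{k-1}+\frac12(k-1)(k-4)t_{k-2},\quad k\geq3.
\end{displaymath}
Thus $t_k>0$ for all $k\geq2$. By~\eqref{eq:sum}, for large $k$ the number $t_k/\mu_k$ is a combination of its two predecessors with positive coefficients whose sum is $1+O(k^{-2})$. It is therefore bounded away from zero. On the other hand, the uniform convergence of $(x_k)$ on $U$ implies that
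\begin{displaymath}
t_k/\mu_k\to-\eta'(0)\norm{rse^{-r/2}}^2.
\end{displaymath}
Hence $\eta'(0)\neq0$.
\end{proof}

\end{document}
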